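\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,mathtools,amsthm,amssymb,tikz-cd,enumitem,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Strat{\operatorname{Strat}}
\def\Psh{\operatorname{Psh}}
\def\Fun{\operatorname{Fun}}
\def\Hom{\operatorname{Hom}}
\def\N{\operatorname{N}}
\def\Susp{\operatorname{Susp}}
\def\op{\mathrm{op}}
\def\C{\mathcal{C}}
\def\V{\mathcal{V}}
\def\OO{\mathcal{O}}
\def\CC{\mathbb{C}}
\def\Cf{\mathfrak{C}}
\def\bC{\overline{\mathfrak{C}}}
\def\bP{\overline{P}}
\def\bpsi{\overline{\psi}}
\DeclareMathOperator*{\colim}{colim}

\title{A relative $\omega$-nerve}
\author{Claude}
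\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a relative nerve in all categorical dimensions. It turns a presheaf of complicial sets into a fibration characterized by horn filling conditions, and we prove that it is a right Quillen equivalence. The base may be a strict $\omega$-category, a category enriched in complicial sets, or an arbitrary stratified simplicial set. The fibers may be $(\infty,n)$-categories for any $n\le\omega$. The left adjoint is weakly equivalent to the fiber product with a presheaf of paths, which is an enriched Quillen equivalence. The proof uses no earlier straightening theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Grothendieck construction assembles a diagram $F$ of categories, indexed contravariantly by $C$, into a single category fibered over $C$. Lurie's relative nerve \cite[\S3.2.5]{HTT} does the same for a diagram of $\infty$-categories. A simplex of the total space is a simplex $\sigma:[m]\to C$ together with compatible maps $\Delta^I\to F(\sigma(\min I))$ for $\emptyset\neq I\subset[m]$.

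\medskip\noindent
{\bf The relative $2$-nerve.}
Abell\'an Garc\'ia, Dyckerhoff and Stern \cite{ADS} allow the base to be a strict $2$-category. They replace $\Delta^I$ by a poset of subsets of $I$, and obtain a Quillen equivalence by comparison with the scaled straightening of \cite{Lu}. Abell\'an and Stern \cite{AS} prove a straightening theorem for $(\infty,2)$-categorical fibers over any scaled simplicial set, and deduce a relative $2$-nerve for such fibers over a strict $2$-category. Our aim is to remove the bound on the dimension, both for the base and for the fibers, and to drop the strictness of the base.

\medskip\noindent
{\bf The relative $\omega$-nerve.}
We work in Verity's category $\Strat$ of simplicial sets with distinguished \emph{thin} simplices. For a finite nonempty linear order $I$, let $W^I$ be the nerve of the cube of subsets $S\subset I$ containing $\min I$, ordered by inclusion. Put
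\[
\mu_cS=\max\{s\in S: s\le c\}.
\]
A chain $S_0\subset\dots\subset S_r$ is declared thin unless $\mu_cS_0<\dots<\mu_cS_r$ for some $c\in I$. The same rule stratifies the cubes that define the homotopy coherent nerve $\N(\C)$ of a $\Strat$-enriched category $\C$. Given an enriched functor $F:\C^\op\to\Strat$, an $m$-simplex of its \emph{relative $\omega$-nerve} $\chi(F)$ consists of
\begin{enumerate}[label=\arabic*.]
\item an $m$-simplex $\sigma$ of $\N(\C)$,
\item maps $W^I\to F(\sigma(\min I))$ for $\emptyset\ne I\subset[m]$, compatible with inclusions and unions of subsets.
\end{enumerate}
It is marked if the chain $[0]\subset[1]\subset\dots\subset[m]$ is sent to a thin simplex. For instance, a triangle over a $2$-cell $\alpha:f_{02}\Rightarrow f_{12}f_{01}$ comprises vertices $x_i\in F(i)$, edges $x_i\to f_{ij}^*x_j$, and a square
\[
\begin{tikzcd}
x_0\ar{r}\ar{d}\ar{dr}&f_{01}^*x_1\ar{d}\\
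f_{02}^*x_2\ar{r}[swap]{\alpha^*}&f_{01}^*f_{12}^*x_2
\end{tikzcd}
\]
in $F(0)$ whose lower half is thin. It is marked when the upper half is thin as well.

\begin{introthm}\label{T1}
Let $0\le n\le\omega$, and give $\Strat$ the model structure for $(\infty,n)$-categories. Let $\C$ be a small category enriched in complicial sets. Then the relative $\omega$-nerve is part of a Quillen equivalence
\[
\phi:\Strat_{/\N(\C)}\rightleftarrows\Fun_{\Strat}(\C^\op,\Strat):\chi
\]
between the homotopy theories of
\begin{enumerate}[label=(\Roman*)]
\item presheaves of $(\infty,n)$-categories on $\C$,
\item Cartesian fibrations over $\N(\C)$ with $(\infty,n)$-categorical fibers (Definition \ref{def:cart}).
\end{enumerate}
The same holds for a small strict $\omega$-category and its Street nerve.
\end{introthm}

We deduce this from a statement that makes no assumption on the base. Here $\Cf[B]$ is a stratified form of Lurie's rigidification.

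\begin{introthm}\label{T2}
For every stratified set $B$ and every $n\le \omega$, the category $\Strat_{/B}$ has a $\Strat$-enriched combinatorial model structure whose cofibrations are the monomorphisms and whose fibrant objects are the Cartesian fibrations. The relative $\omega$-nerve gives a Quillen equivalence
\[
\phi_B:\Strat_{/B}\rightleftarrows\Fun_{\Strat}(\Cf[B]^\op,\Strat):\chi_B.
\]
Moreover, $\phi_B$ is weakly equivalent to the functor $X\mapsto P_B\times_BX$, for an explicit presheaf of paths $P_B$. The latter is a $\Strat$-enriched left Quillen equivalence.
\end{introthm}

The passage from Theorem \ref{T2} to Theorem \ref{T1} is a computation of mapping objects.

\begin{introthm}\label{T3}
If $B$ is a complicial set, then $\Cf[B](b,c)$ is weakly equivalent to the fiber of the slice $B_{/c}$ over $b$. In both cases of Theorem \ref{T1}, the canonical functor $\Cf[\N(\C)]\to\C$ is a weak equivalence on mapping objects.
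\end{introthm}

Equivalences between fibrations and functors are known in all dimensions in other frameworks, by work of Nuiten \cite{Nu}, Loubaton \cite{Lo3}, and Gepner and Heine \cite{GH}. Moser, Rasekh and Rovelli \cite{MRR} give a Quillen equivalence in a Segal-type model. Loubaton \cite{Lo1} studies Grothendieck fibrations between complicial sets. What we add is the counterpart of \cite{ADS,AS} beyond dimension two: a formula for the simplices of the total space, and a Quillen equivalence with explicit fibrant objects over a base that need not be fibrant. We do not compare Definition \ref{def:cart} directly with the definitions in those works.

Our variance is the outer one of \cite{AS}, whereas \cite{ADS} uses the inner one. A functor $\CC^{(\op,\op)}\to\operatorname{Cat}_\infty$ is a presheaf on the $2$-category $\CC^{(-,\op)}$ obtained by reversing $2$-cells. So the functors classified in \cite{ADS} form the case $n=1$, $\C=\CC^{(-,\op)}$ of Theorem \ref{T1}, and our fibration lies over the nerve of $\CC^{(-,\op)}$ rather than that of $\CC$.

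Several ideas are borrowed. The simplicial constructions underlying $\phi$ and $\chi$ are the cone constructions of \cite[\S2.2.1]{HTT}. Stratifying the cubes of the coherent nerve is due to Verity \cite{V2}, although we define our stratification directly and use no result of that paper. Operators like the $\mu_c$ occur in the comparison of the coherent nerve with the classifying complex \cite{Hi}. Heuts and Moerdijk \cite{HM} straighten over an ordinary category by a fiber product. Our cells of $P_B$ are the necklaces of \cite{DS}, paired as in the acyclic cobar construction \cite{Ad}.

\subsection*{Structure of the paper}

After the background in \S\ref{sec:prelim}, we construct $\chi$ and $P_B$ in \S\ref{sec:const}. All the horn filling arguments for Theorem \ref{T2} are in \S\ref{sec:key}. The three theorems are assembled in \S\ref{sec:qe}.

\section{Preliminaries}\label{sec:prelim}

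\subsection{Stratified sets}

A \emph{stratified set} is a simplicial set with a collection of \emph{thin} simplices of positive dimension that contains the degenerate ones. Maps in $\Strat$ preserve thinness. A simplex of a limit is thin if all its components are. A simplex of a colimit is thin if it is the image of a thin simplex. It follows that pullback functors preserve colimits. Simplicial subsets carry the induced stratification unless we say otherwise.

We write $\Delta^m$ for the simplex with its minimal stratification, and $\Delta^m_t$ for the result of making the top simplex thin. The monomorphisms are generated by $\partial\Delta^m\to\Delta^m$ and $\Delta^m\to\Delta^m_t$.

An $m$-simplex is \emph{$k$-admissible} if all its faces containing $\{k-1,k,k+1\}\cap[m]$, itself included, are thin. Let $\Delta^m_k$ be the universal $k$-admissible simplex. We obtain $(\Delta^m_k)'$ by also making thin those of the faces $d_{k-1},d_{k+1}$ that exist, and $(\Delta^m_k)''$ by making $d_k$ thin too. The \emph{horn extensions} and \emph{thinness extensions} at $k$ are
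\[
\Lambda^m_k\to\Delta^m_k\quad(m\ge1),\qquad(\Delta^m_k)'\to(\Delta^m_k)''\quad(m\ge2).
\]
A \emph{complicial set} is a stratified set with the extension property for all these maps, $0\le k\le m$. We often use that a degenerate simplex $s_j\sigma$ is both $j$-admissible and $(j+1)$-admissible.

\subsection{Model structures}

Verity \cite[\S6]{V1} constructs a Cartesian combinatorial model structure on $\Strat$. Its cofibrations are the monomorphisms and its fibrant objects are the complicial sets. The horn and thinness extensions are trivial cofibrations.

Throughout, $\V$ denotes $\Strat$ with \emph{any} Cartesian combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences include Verity's. Examples are the model structures for saturated $n$-complicial sets, $0\le n\le\omega$ \cite{OR1,Lo2}, which model $(\infty,n)$-categories by \cite{Lo2}. We prove our theorems for every such $\V$. A \emph{homotopy} is a map $A\times\Delta^1_t\to A'$. Homotopy equivalences are weak equivalences.

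For a small $\Strat$-enriched category $\C$, put $\Psh(\C)=\Fun_{\Strat}(\C^\op,\Strat)$. Since all objects of $\V$ are cofibrant, this category has a $\V$-enriched combinatorial projective model structure, with pointwise weak equivalences and fibrations. For an enriched functor $u$, left Kan extension $u_!$ is left Quillen. It is a Quillen equivalence if $u$ is bijective on objects and a weak equivalence on mapping objects \cite{GM}.

\begin{remark}[Cell induction]\label{rem:cell}
Consider a natural transformation between two functors from stratified sets over a fixed base to a model category. Suppose both functors preserve colimits and send monomorphisms to cofibrations. If the transformation is a weak equivalence on all $\Delta^j$ and $\Delta^j_t$ with $j\le k$, then it is one on all objects of dimension at most $k$. This follows from the skeletal filtration and the gluing lemma. It includes the case $k=\infty$, and also holds for plain simplicial sets.
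\end{remark}

\subsection{Cartesian fibrations}

Let $B$ be a stratified set. An object of $\Strat_{/B}$ is a stratified set $X$ with a \emph{simplicial} map $X\to B$, which need not preserve thinness. We call the thin simplices of such an $X$ \emph{marked}. A simplex of $X\times_BY$ is marked when both components are. For a simplicial map $K\to B$, we write $X|_K$ for the pullback with the marking inherited from $X$. The fiber over a vertex $b$ is $X_b$.

\begin{definition}\label{def:cart}
The \emph{$B$-anodyne} maps are the weakly saturated class in $\Strat_{/B}$ generated by
\begin{enumerate}[label=(A\arabic*),start=0]
\item the generating trivial cofibrations of $\V$, over a vertex of $B$;
\item the horn and thinness extensions at $0<k<m$, over a $k$-admissible $m$-simplex of $B$;
\item the horn extension at $k=m$, over any $m$-simplex of $B$;
\item the thinness extension at $k=m$, over a thin $m$-simplex of $B$.
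\end{enumerate}
An object with the extension property for these maps is a \emph{Cartesian fibration}.
\end{definition}

Cartesian fibrations are stable under pullback along stratified maps $B'\to B$. The thin edges of $B$ play no role in the definition. If $n=1$ and all simplices of $B$ and $X$ of dimension at least $2$ are thin, the conditions describe a Cartesian fibration in the sense of \cite{HTT} with its Cartesian edges marked.

\section{The relative $\omega$-nerve}\label{sec:const}

Let $S_\bullet=(S_0\subset\dots\subset S_r)$ be a chain of subsets of $[m]$ with a common minimum; repetitions are allowed. Each pair of consecutive elements $c<c^+$ of $S_r$ determines an $(r+1)$-simplex
\[
a_c(S_\bullet)=(\mu_cS_0,\dots,\mu_cS_r,c^+)
\]
of $\Delta^m$. The nondegenerate simplices among these are the \emph{atoms} of $S_\bullet$. A degenerate chain has no atoms. We have two rules.
\begin{enumerate}[label=(R\arabic*)]
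\item If $\max T_t=j=\min S_t$ for all $t$, the atoms of $T_\bullet\cup S_\bullet$ are those of $T_\bullet$ together with those of $S_\bullet$.
\item If $f$ is monotone, the atoms of $fS_\bullet$ are the nondegenerate images of the atoms of $S_\bullet$. Indeed, $fa_c(S_\bullet)=a_{f(c)}(fS_\bullet)$ whenever $f(c)<f(c^+)$.
\end{enumerate}

\begin{definition}
Let $\Sigma$ be a stratification of $\Delta^m$. For $i\in[m]$, let $\bP_\Sigma(i)$ be the nerve of the poset of subsets of $[m]$ with minimum $i$. A chain of positive dimension is thin if all its atoms are thin in $\Sigma$. We regard $\bP_\Sigma(i)$ as an object over $\Sigma$ through $S\mapsto\max S$, and write $\bC_\Sigma(i,j)$ for its fiber over $j$.
\end{definition}

By (R1), union of subsets makes $\bC_\Sigma$ a $\Strat$-enriched category and $\bP_\Sigma$ a presheaf on it. For the minimal stratification we write $\Cf^m$ and $P^m$, and we put
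\[
W^m=P^m\times_{\Delta^m}\Delta^m.
\]
So a chain is thin in $W^m(i)$ if it has no atoms and its sequence of maxima is degenerate. This is the stratified set $W^{[i,m]}$ of the introduction. By (R2), these constructions are functorial in $[m]$. Adjoining the element $m+1$ gives an isomorphism $W^m(i)\cong\Cf^{m+1}(i,m+1)$.

Let $\gamma_m$ be the $m$-simplex $[0]\subset[1]\subset\dots\subset[m]$ of $W^m(0)$. It has no atoms. Let $\gamma_m^+$ be the $(m-1)$-simplex of $\Cf^m(0,m)$ corresponding to $\gamma_{m-1}$. Its only atom is the top simplex of $\Delta^m$.

For a stratified set $B$, we form the enriched category $\Cf[B]$ by taking the colimit of the $\Cf^m$ over the simplices of $B$, and then making $\gamma_m^+$ thin for each thin simplex of dimension $m\ge2$. Its underlying simplicial category is Lurie's rigidification. The $m$-simplices of the \emph{coherent nerve} $\N(\C)$ are the enriched functors $\Cf^m\to\C$. For $m\ge2$, such a simplex is thin if it sends $\gamma_m^+$ to a thin simplex; the choice of thin edges is immaterial. There is a counit $\Cf[\N(\C)]\to\C$.

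\begin{definition}\label{def:chi}
Let $u:\Cf[B]\to\C$ be an enriched functor and $F\in\Psh(\C)$. An $m$-simplex of the \emph{relative $\omega$-nerve} $\chi_u(F)\in\Strat_{/B}$ is an $m$-simplex $\sigma$ of $B$ together with a map $\theta:W^m\to\sigma^*u^*F$ of presheaves on $\Cf^m$. It is marked if $\theta(\gamma_m)$ is thin. For the identity functor $u$ we write $\chi_B$.
\end{definition}

The maps on the cubes $W^I$ in the introduction are the restrictions of $\theta$. The functor $\chi_B$ has a left adjoint $\phi_B$. It sends $\sigma:\Delta^m\to B$ to $\sigma_!W^m$, and it sends $\Delta^m_t$ to the same presheaf with $\gamma_m$ made thin. The left adjoint of $\chi_u=\chi_Bu^*$ is $u_!\phi_B$. For a stratified map $g:B'\to B$ and $X\in\Strat_{/B'}$, we have $\phi_B(X)\cong g_!\phi_{B'}(X)$.

\begin{definition}
The \emph{presheaf of paths} in $B$ and its associated functor are
\[
P_B=\colim_{\sigma:\Delta^m\to B}\sigma_!P^m,\qquad\psi_B(X)(b)=P_B(b)\times_BX.
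\]
The maps $P_B(b)\to B$ are induced by $\max$ and are invariant under the action of $\Cf[B]$. The identities $W^m=P^m\times_{\Delta^m}\Delta^m$ define a natural transformation $\eta:\phi_B\to\psi_B$.
\end{definition}

If $B=\Sigma$ is a stratification of a simplex, we also put $\bpsi_\Sigma(X)=\bP_\Sigma\times_\Sigma X$. The maps $\Cf[\Sigma]\to\bC_\Sigma$ and $\psi_\Sigma(X)\to\bpsi_\Sigma(X)$ are identities on underlying simplicial objects.

\begin{lemma}\label{lem:cells}
The category $\Cf[B]$ is obtained from its set of objects by freely attaching the cube $\Cf^m(0,m)$ along its boundary, once for each nondegenerate simplex $\sigma$ of dimension $m\ge1$. Here $\gamma^+_m$ is made thin if $\sigma$ is thin and $m\ge2$. The presheaf $P_B$ is obtained by attaching
\[
\Cf[B](-,\sigma(0))\times\bigl(\partial P^m(0)\to P^m(0)\bigr)
\]
once for each nondegenerate simplex $\sigma$ of dimension $m\ge0$. Likewise, $\phi_B(\partial\Delta^m)\to\phi_B(\Delta^m)$ is a pushout of $\Cf[B](-,\sigma(0))\times(\partial W^m(0)\to W^m(0))$. The functors $\phi_B$ and $\psi_B$ preserve colimits and send monomorphisms to projective cofibrations.
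\end{lemma}

\begin{proof}
For $m\geq 1$, the simplicial categories $\Cf[\partial\Delta^m]\subset\Cf[\Delta^m]$ differ only at $(0,m)$, where the inclusion is that of the boundary of the cube \cite[\S2.2.5]{HTT}. Applying this in dimensions $m$ and $m+1$ gives the three descriptions on underlying simplicial objects. The stratifications agree too: the facet $\{j\notin S\}$ is the cube of the $j$th face, and the facet $\{j\in S\}$ has the product stratification by (R1).

The assertion about $\phi_B$ follows. The functor $\psi_B$ preserves colimits because pullback does. For a monomorphism $X\to Y$, the map $\psi_B(X)\to\psi_B(Y)$ is built from products of representables with the monomorphisms
\[
(P^m(0)\times_BX)\amalg_{\partial P^m(0)\times_BX}(\partial P^m(0)\times_BY)\longrightarrow P^m(0)\times_BY.\qedhere
\]
\end{proof}

\section{Key propositions}\label{sec:key}

Theorem \ref{T2} rests on four statements about an arbitrary stratified set $B$.

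\begin{proposition}\label{prop:compare}
For every $X\in\Strat_{/B}$, the map $\eta:\phi_B(X)\to\psi_B(X)$ is a weak equivalence. If $B=\Sigma$ is a stratification of a simplex, so is $\psi_\Sigma(X)\to\bpsi_\Sigma(X)$.
\end{proposition}

\begin{proposition}\label{prop:anodyne}
The functor $\phi_B$ sends $B$-anodyne maps to trivial cofibrations.
\end{proposition}

\begin{proposition}\label{prop:fiber}
If $X\to B$ is a Cartesian fibration, then the inclusion $X_b\to\psi_B(X)(b)$ at the constant path is a weak equivalence for every vertex $b$.
\end{proposition}

\begin{proposition}\label{prop:trivial}
Let $q:Z\to Y$ be a map of Cartesian fibrations with the right lifting property for $B$-anodyne maps. If $q$ is a weak equivalence on each fiber, then it has the right lifting property for all monomorphisms.
\end{proposition}

\subsection{Proposition \ref{prop:compare}}

Fix a stratification $\Sigma$ of $\Delta^m$ and an element $i\in[m]$.

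\begin{lemma}\label{lem:pairing}
Let $X$ be $\Delta^k$ or $\Delta^k_t$, with $k\ge1$, lying over $\Sigma$ by $f:[k]\to[m]$. Put $\overline H=\bC_\Sigma(i,f(0))$. The formula $(T,x)\mapsto(T\cup f[0,x],x)$ induces a trivial cofibration
\[
L:=\bpsi_\Sigma(\partial\Delta^k)(i)\amalg_{\overline H\times\partial\Delta^k}(\overline H\times X)\longrightarrow\bpsi_\Sigma(X)(i).
\]
\end{lemma}

\begin{proof}
The target is the nerve of the poset of pairs $(S,x)$ with $\min S=i$ and $\max S=f(x)$. Call $x$ the \emph{level} of this vertex, and call the vertex \emph{plain} if $S\cap[f(0),m]=f[0,x]$. A chain is \emph{full} if it meets every level.

The full chains of plain vertices correspond to the simplices $(T_\bullet,x_\bullet)$ of $\overline H\times X$ with $x_\bullet$ surjective. Such a chain has the same atoms as $T_\bullet$, by (R1) and (R2), since $\gamma_k$ has none. So $L$ is a subset with the induced stratification. Its complement consists of the full chains having a vertex that is not plain. Call the nondegenerate ones \emph{missing}.

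Given a missing chain, let $y$ be the lowest level of a vertex that is not plain. Then $y\ge1$. Let $s$ be the number of vertices of level less than $y$, and let $(R,y-1)$ be the last of them. Put
\[
R^+=R\cup\{f(y)\},\qquad v=(R^+,y).
\]
The vertex $v$ is plain, and is less than or equal to every vertex of level $y$ in the chain. Inserting or deleting $v$ gives another missing chain with the same $y$, $s$ and $R$. The missing chains therefore fall into pairs $(\tau,d_s\tau)$, where $\tau$ has vertices
\[
(R,y-1)<(R^+,y)<(R',y)
\]
in positions $s-1,s,s+1$. We check three things.

\emph{(a) The simplex $\tau$ is $s$-admissible.} A face containing these three vertices has a degenerate sequence of levels. An atom of it would give $\mu_cR<\mu_cR^+<\mu_cR'$. The first inequality forces $\mu_cR^+=f(y)=\max R'$, which contradicts the second.

\emph{(b) If $d_s\tau$ is thin, so are $d_{s-1}\tau$ and $d_{s+1}\tau$.} The sequence of levels of $d_{s-1}\tau$ is degenerate, and that of $d_{s+1}\tau$ equals that of $d_s\tau$. If $a_c(d_{s-1}\tau)$ is an atom, then $\mu_cR^+<\mu_cR'$, so $c<f(y)$ and $\mu_cR^+=\mu_cR$. If $a_c(d_{s+1}\tau)$ is an atom, then $\mu_cR<\mu_cR^+$, so $c\ge f(y)$ and $\mu_cR^+=\mu_cR'$. In this second case $v$ is not the last vertex of $d_{s+1}\tau$, because $c^+$ exists. In both cases the atom is an atom of $d_s\tau$, and hence thin.

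\emph{(c) The pairs can be attached in order.} Order them by increasing dimension, then by decreasing $y$, then by increasing $s$. Suppose $d_t\tau$ is missing, with $t\ne s$. Its invariant $y$ is at least that of $\tau$. If it is larger, $d_t\tau$ belongs to an earlier pair. If it is the same and $t=s-1$, the invariant $s$ drops, with the same conclusion. In the remaining case $d_t\tau$ has the same $R$ and contains $v$, so it is the larger member of a pair of lower dimension.

We can thus adjoin each pair by a horn extension at $s$, followed by a thinness extension at $s$ if $d_s\tau$ is thin.
\end{proof}

\begin{lemma}\label{lem:simplex}
The map $\phi_\Sigma(X)\to\bpsi_\Sigma(X)$ is a weak equivalence for every $X\in\Strat_{/\Sigma}$.
\end{lemma}

\begin{proof}
Let $\mathsf E(\Sigma,k)$ be the assertion for all $X$ of dimension at most $k$. We first show, for $k\ge1$, that
\[
\mathsf E(\Sigma,k-1)\text{ and }\mathsf E(\Delta^k,k-1)\quad\text{imply}\quad\mathsf E(\Sigma,k).
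\]
By Remark \ref{rem:cell}, applied at each object $i$, we may take $X$ as in Lemma \ref{lem:pairing}.

Let $W^\circ\subset W^k(0)$ consist of the chains whose maxima do not cover $[k]$. The only nondegenerate chain outside $W^\circ$ is $\gamma_k$. The inclusion $\partial W^k(0)\to W^\circ$ is the value at $0$ of $\phi_{\Delta^k}(\partial\Delta^k)\to\bpsi_{\Delta^k}(\partial\Delta^k)$. It is therefore a trivial cofibration by $\mathsf E(\Delta^k,k-1)$. Put $H=\Cf[\Sigma](i,f(0))$ and
\[
M=\phi_\Sigma(\partial\Delta^k)(i)\amalg_{H\times\partial W^k(0)}(H\times W^\circ).
\]
By $\mathsf E(\Sigma,k-1)$ and two-out-of-three, $M\to\bpsi_\Sigma(\partial\Delta^k)(i)$ is a weak equivalence. So is $H\to\overline H$, by $\mathsf E(\Sigma,0)$. Lemma \ref{lem:cells} gives
\[
\phi_\Sigma(X)(i)=M\amalg_{H\times\partial\Delta^k}(H\times X),
\]
with $X$ attached as $\gamma_k$. The gluing lemma shows that $\phi_\Sigma(X)(i)\to L$ is a weak equivalence. Lemma \ref{lem:pairing} completes the step.

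The assertion $\mathsf E(\Sigma,0)$ says that each map $\Cf[\Sigma](i,j)\to\bC_\Sigma(i,j)$ is a weak equivalence. For minimal stratifications these maps are isomorphisms. Induction on $k$ thus proves the lemma for all minimally stratified simplices.

For general $\Sigma$ it remains to prove $\mathsf E(\Sigma,0)$, and we use induction on $m$. We may assume $i<j$. Let $\Sigma'$ be the restriction of $\Sigma$ to $[j-1]$. Let $X'$ be $\Delta^{j-1}$, with a face $I$ of positive dimension marked when $I\cup\{j\}$ is thin in $\Sigma$. Deleting $j$ from subsets gives isomorphisms
\[
\Cf[\Sigma](i,j)\cong\phi_{\Sigma'}(X')(i),\qquad\bC_\Sigma(i,j)\cong\bpsi_{\Sigma'}(X')(i).
\]
For the first, both stratifications are generated, under the action of $\Cf[\Sigma']$, by that of $W^{j-1}$ and the chains $\gamma$ of the marked faces. For the second, the atoms of $S_\bullet\cup\{j\}$ are those of $S_\bullet$, together with $(\max S_\bullet,j)$ when this is nondegenerate. The lemma for $\Sigma'$ now applies.
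\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Fix $X$. For a simplicial set $g:K\to B$, minimally stratified, consider the map
\[
\phi_B(X|_K)=g_!\phi_K(X|_K)\longrightarrow g_!\psi_K(X|_K)=(g_!P_K)\times_BX.
\]
As functors of $K$, both sides preserve colimits. They send monomorphisms to cofibrations by Lemma \ref{lem:cells}. If $K$ is a simplex, the map is the image under $g_!$ of a weak equivalence between cofibrant objects, by Lemma \ref{lem:simplex}. Remark \ref{rem:cell} shows that it is a weak equivalence for all $K$. Taking $K$ to be the underlying simplicial set of $B$ gives $\eta$. The second assertion follows from Lemma \ref{lem:simplex} and two-out-of-three.
\end{proof}

\subsection{Proposition \ref{prop:anodyne}}

It suffices to treat the generators. If $K$ lies over a vertex $c$, then $\psi_B(K)=\psi_B(\{c\})\times K$. Since $\V$ is Cartesian, Proposition \ref{prop:compare} settles (A0).

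Let $A\to A'$ be one of the other generators, with $0<k\le m$, lying over $\sigma:\Delta^m\to B$. Let $\Sigma$ be the stratification pulled back along $\sigma$. By base change and Proposition \ref{prop:compare}, it suffices to show that each $\bpsi_\Sigma(A)(i)\to\bpsi_\Sigma(A')(i)$ is a weak equivalence.

The two sides differ only in chains whose maxima cover $[m]\setminus\{k\}$. There are none for $i>0$, so let $i=0$. Every member of such a chain is of the form $V_j=[0,j]$ or $U_j=[0,j]\setminus\{k\}$, the latter with $j>k$. The nondegenerate chains in question are therefore
\[
\tau_j=(V_0,\dots,V_{k-1},U_{k+1},\dots,U_j,V_j,\dots,V_m),\qquad\rho_j=d_j\tau_j\qquad(k\le j\le m).
\]
Here $\tau_k=\gamma_m$, and $d_{j-1}\tau_j=\rho_{j-1}$ for $j>k$. No other proper face of $\tau_j$ is in the list.

We claim that $\tau_j$ is $j$-admissible in $\bpsi_\Sigma(\Delta^m_k)(0)$.
\begin{itemize}
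\item Suppose $j=k=m$. A face containing $V_{m-1},V_m$ has no atoms, and its maxima include $m-1,m$.
\item Suppose $j=k<m$. For a face containing $V_{k-1},V_k,V_{k+1}$, the sequence of maxima and all atoms contain $k-1,k,k+1$.
\item Suppose $j>k$. A face containing $U_j,V_j$ has a degenerate sequence of maxima. An atom $a_c$ requires $\mu_cU_j<\mu_cV_j$, hence $c=k$. It then contains $k-1$, $k$ and $c^+=k+1$.
\end{itemize}
In the last two cases $k<m$, so $\sigma$ is $k$-admissible and the atoms are thin. This proves the claim.

If $A\to A'$ is a horn extension, none of the $\rho_j$ is thin, since they lie over $d_k$. We adjoin $\tau_k,\dots,\tau_m$ in this order by horn extensions.

If $A\to A'$ is a thinness extension, then $\sigma$ is thin. Every $(m-1)$-simplex of $\bP_\Sigma(0)$ is then thin, as its only possible atom is the top simplex. So an $(m-1)$-simplex on either side is thin exactly when its sequence of maxima is marked, and we must make the $\rho_j$ thin. The faces $d_{k\pm1}\tau_k$ that exist are thin, so a thinness extension makes $\rho_k$ thin. For $k<j<m$ the face $d_{j+1}\tau_j$ has degenerate maxima and is thin. Thinness extensions along $\tau_{k+1},\dots,\tau_m$ now make $\rho_{k+1},\dots,\rho_m$ thin in turn.\qed

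\subsection{Proposition \ref{prop:fiber}}

For $m\ge1$, let $\sqcap$ be the union of all facets of the cube $P^m(0)$ except $\{m\in S\}$.

\begin{lemma}\label{lem:box}
Let $\Sigma$ be $\Delta^m$ or $\Delta^m_t$, and let $X\to\Sigma$ be a Cartesian fibration. Then $\sqcap\times_\Sigma X\to P_\Sigma(0)\times_\Sigma X$ is a trivial cofibration.
\end{lemma}

\begin{proof}
A chain having the top simplex as an atom satisfies $S_r=[m]$ and $S_0\subset\{0,m\}$, so it is not in $\sqcap$. Hence $P_\Sigma(0)$ and $\bP_\Sigma(0)$ induce the same stratification on $\sqcap$. By Proposition \ref{prop:compare}, we may replace the target by $A=\bP_\Sigma(0)\times_\Sigma X$.

Define
\[
h:\bP_\Sigma(0)\times\Delta^1_t\to\bP_\Sigma(0),\qquad h(S,0)=S\setminus\{m\},\quad h(S,1)=S.
\]
Deleting $m$ from an initial segment of a chain creates no new atoms, so $h$ is stratified. We will construct a stratified map $H:A\times\Delta^1_t\to X$ that lifts $\max\circ h$ and is the projection at time $1$.

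We proceed over the skeleta of $A$. Let $(S_\bullet,x)$ be a nondegenerate $r$-simplex. We must extend $H$ over the simplices
\[
\tau_j=\bigl((0,0),\dots,(j,0),(j,1),\dots,(r,1)\bigr),\qquad\rho_j=d_{j+1}\tau_j\qquad(0\le j\le r)
\]
of $\Delta^r\times\Delta^1_t$. We have $d_j\tau_j=\rho_{j-1}$, where $\rho_{-1}=\Delta^r\times\{1\}$. Every face containing $(j,0)$ and $(j,1)$ is thin, so $\tau_j$ is $(j+1)$-admissible.

For $j<r$, the vertices of $\tau_j$ in positions $j,j+1,j+2$ lie over
\[
\max(S_j\setminus\{m\}),\quad\max S_j,\quad\max S_{j+1}.
\]
The first two agree if $m\notin S_j$, and the last two agree otherwise. So $\tau_j$ lies over a $(j+1)$-admissible simplex of $\Sigma$. We can therefore lift $\tau_0,\dots,\tau_{r-1}$ by (A1), and then $\tau_r$ by (A2).

If $(S_\bullet,x)$ is thin, we must also show that every $H(\rho_j)$ is marked. This holds for $H(\rho_{-1})=x$. For $j<r$, the simplex $H(d_{j+2}\tau_j)$ is marked, so (A1) carries the conclusion from $\rho_{j-1}$ to $\rho_j$. Finally, $\tau_r$ lies over
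\[
(\mu_{m-1}S_0,\dots,\mu_{m-1}S_r,\max S_r).
\]
This simplex is either degenerate or an atom of the thin chain $S_\bullet$. In both cases it is thin in $\Sigma$, so (A3) shows that $H(\rho_r)$ is marked.

Now $(h,H)$ is a homotopy from a map with image in $A_0=\{m\notin S\}\times_\Sigma X$ to the identity of $A$. It preserves both $A_0$ and $\sqcap\times_\Sigma X$. The inclusions of $A_0$ into $\sqcap\times_\Sigma X$ and into $A$ are thus homotopy equivalences, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
For a nondegenerate simplex $\sigma$ of $B$ of dimension $m\ge1$, let $\Sigma$ be $\Delta^m_t$ if $\sigma$ is thin and $\Delta^m$ otherwise. Put $C_\sigma=\Cf[\Sigma](0,m)$ and $P_\sigma=P_\Sigma(0)$. Thus $C_\sigma$ is the facet of $P_\sigma$ omitted from $\sqcap$.

A \emph{word} is a sequence $w=(\sigma_1,\dots,\sigma_l)$ of such simplices, with $l\ge1$, where $\sigma_1$ starts at $b$ and each simplex starts where its predecessor ends. Its \emph{weight} is $\sum_a(2\dim\sigma_a-1)$. The action of $\Cf[B]$ gives a stratified map
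\[
K_w:=C_{\sigma_1}\times\dots\times C_{\sigma_{l-1}}\times P_{\sigma_l}\longrightarrow P_B(b).
\]
Let $K'_w\subset K_w$ be the pushout-product of the inclusions $\partial C_{\sigma_a}\subset C_{\sigma_a}$, for $a<l$, and $\sqcap\subset P_{\sigma_l}$.

Call a simplex of a cube \emph{interior} if it is not in the boundary. By Lemma \ref{lem:cells}, the $r$-simplices of $\Cf[B]$ form the free category on the interior $r$-simplices of the $C_\sigma$. The $r$-simplices of $P_B$ form the free presheaf on the interior $r$-simplices of the $P_\sigma$ and one constant path for each vertex. A nonempty composite of generating arrows acting on a constant path is represented by using the facet $C_{\sigma_l}\subset P_{\sigma_l}$. Hence every simplex of $P_B(b)$, other than the degeneracies of the constant path at $b$, comes from a unique simplex of a unique $K_w\setminus K'_w$. By the same lemma, every thin simplex other than those degeneracies is the image of a thin simplex of some $K_w$.

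Consider a facet of $K_w$ contained in $K'_w$. On it, one letter is either replaced by a face of codimension one, or cut in two at an inner vertex. Both operations lower the weight. Replace each resulting degenerate letter by the nondegenerate simplex underlying it, and discard letters that become vertices. This does not raise the weight. So on this facet the map to $P_B(b)$ factors, as a stratified map, through some $K_{w'}$ of lower weight or through the constant path.

Filter $P_B(b)$ by weight, taking as thin at each stage the images of thin simplices of the $K_w$ used so far. We have shown that it is obtained from the constant path by successive pushouts of the maps $K'_w\to K_w$. Pull this filtration back along $X\to B$. The map $K_w\to B$ factors through the last factor, so $K'_w\times_BX\to K_w\times_BX$ is the pushout-product of a monomorphism with
\[
\sqcap\times_BX\longrightarrow P_{\sigma_l}\times_BX.
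\]
It is a trivial cofibration by Lemma \ref{lem:box}, and hence so is $X_b\to\psi_B(X)(b)$.
\end{proof}

\subsection{Proposition \ref{prop:trivial}}

Fix $\sigma:\Delta^m\to B$. Let $f:[m]\to[m]$ be monotone with image an initial segment $[0,l]$. We show that $q$ has the right lifting property for $\partial\Delta^m\to\Delta^m$ and $\Delta^m\to\Delta^m_t$ over $\sigma f$, by induction on $\sum_if(i)$. The case $f=\mathrm{id}$ is the proposition. If $l=0$, the problem lies in a fiber, where $q$ is a trivial fibration by (A0) and the hypothesis.

Let $l>0$, and let $j\ge1$ be minimal with $f(j)=l$. Let $E$ be the simplex on
\[
0<\dots<j-1<j'<j<\dots<m,
\]
with the faces containing $j'$ and $j$ marked. Place it over $B$ by putting $f(j')=l-1$. It lies over a degenerate simplex that is admissible at $j'$, and also at $j$ if $j<m$. The face omitting $j'$ is our $\Delta^m$. The induction hypothesis applies to the face $E^-$ omitting $j$.

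For $K\subset\Delta^m$, let $E_K$ be its preimage under the collapse $j'\mapsto j$. If $K\subset K'$, then $E_K\cup K'\to E_{K'}$ is $B$-anodyne. To see this, take the faces $I\ni j$ of $K'$ that are not in $K$ in order of dimension, and attach $I\cup\{j'\}$ along its horn at $j$. This is of type (A2) if $j=\max I$. Otherwise it is of type (A1), because $f$ takes the value $l$ at $j$ and at the next vertex.

Suppose we are given compatible maps $\partial\Delta^m\to Z$ and $\Delta^m\to Y$. Extend the first to $E_{\partial\Delta^m}\to Z$, and then extend the second compatibly to $E\to Y$. The boundary of $E^-$ lies in $E_{\partial\Delta^m}$, so by induction we can lift $E^-$ to $Z$. We now have a lift on the horn of $E$ at $j'$, and (A1) extends it to $E$. Its restriction to $\Delta^m$ solves the problem.

Next, let $z:\Delta^m\to Z$ be such that $qz$ is marked. Extend $z$ to $E$. The thinness extension at $j$, of type (A1) if $j<m$ and (A3) if $j=m$, shows that the image of $E^-$ in $Y$ is marked. By induction, its image in $Z$ is marked. The thinness extension at $j'$ then shows that $z$ is marked.\qed

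\section{The Quillen equivalence}\label{sec:qe}

\subsection{The Cartesian model structure}

Call a map in $\Strat_{/B}$ a \emph{Cartesian equivalence} if $\psi_B$, or equivalently $\phi_B$, sends it to a weak equivalence.

\begin{proposition}\label{prop:model}
The monomorphisms and the Cartesian equivalences define a $\V$-enriched combinatorial model structure on $\Strat_{/B}$. The fibrant objects are the Cartesian fibrations. A map between them is a Cartesian equivalence if and only if it is a weak equivalence on each fiber.
\end{proposition}

\begin{proof}
We apply Smith's theorem \cite[Theorem 1.7]{Be}. It requires that the proposed weak equivalences form an accessible and accessibly embedded class, closed under retracts and two-out-of-three; that the proposed trivial cofibrations be closed under pushouts and transfinite composites; and that maps with the right lifting property for all cofibrations be weak equivalences.

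The first two requirements are inherited from $\Psh(\Cf[B])$, because $\psi_B$ preserves colimits and cofibrations. For the third, observe that
\begin{equation}\label{eq:tensor}
\psi_B(K\times X)\cong K\times\psi_B(X)\qquad(K\in\Strat).
\end{equation}
A map with the right lifting property for all monomorphisms is a homotopy equivalence over $B$, so its image under $\psi_B$ is a homotopy equivalence. Formula \eqref{eq:tensor} also transfers the pushout-product axiom from $\Psh(\Cf[B])$.

The fiberwise criterion follows from Proposition \ref{prop:fiber}. Fibrant objects are Cartesian fibrations by Proposition \ref{prop:anodyne}. Conversely, let $X$ be a Cartesian fibration and $X\to Y$ a fibrant replacement. Factor this map as a $B$-anodyne map $X\to Z$ followed by a map $q:Z\to Y$ with the right lifting property for $B$-anodyne maps. Then $q$ is a Cartesian equivalence between Cartesian fibrations, so it is a trivial fibration by Proposition \ref{prop:trivial}. Thus $Z$ is fibrant. The map $X\to Z$ has a retraction, so $X$ is fibrant.
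\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The functor $\phi_B$ preserves cofibrations, and it preserves and reflects weak equivalences. All objects of $\Strat_{/B}$ are cofibrant. So it suffices to show that the counit $\phi_B\chi_B(F)\to F$ is a weak equivalence for fibrant $F$.

Put $Q=\phi_{\Delta^0}$. Since $\psi_{\Delta^0}$ is the identity, Proposition \ref{prop:compare} gives a natural weak equivalence $\eta:Q\to\mathrm{id}$. Hence $Q$ is a left Quillen equivalence.

For general $B$, the object $X=\chi_B(F)$ is a Cartesian fibration with fibers $X_b=\chi_{\Delta^0}(F(b))$. Consider the commutative diagram
\[
\begin{tikzcd}
Q(X_b)\ar{r}\ar{d}[swap]{\eta}&\phi_B(X)(b)\ar{r}\ar{d}{\eta}&F(b)\\
X_b\ar{r}&\psi_B(X)(b).
\end{tikzcd}
\]
By Propositions \ref{prop:compare} and \ref{prop:fiber}, all maps in the square are weak equivalences. The upper composite is the counit for $Q$ at a fibrant object, so it too is a weak equivalence. Therefore $\phi_B(X)(b)\to F(b)$ is a weak equivalence.

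It follows that $\psi_B$ is also a left Quillen equivalence. Its adjunction is enriched by \eqref{eq:tensor}.
\end{proof}

Definition \ref{def:cart} mentions left outer horns only within the fibers. Over a complicial base the others can be filled automatically, so the total space is again a complicial set.

\begin{corollary}
Let $B$ be a complicial set and $X\to B$ a Cartesian fibration. Declare a simplex of $X$ thin if it is marked and its image in $B$ is thin. Then $X\to B$ has the right lifting property for all horn and thinness extensions.
\end{corollary}

\begin{proof}
Only an extension $A\to A'$ at $k=0$, with a stratified map $\sigma:A'\to B$, needs an argument. By Proposition \ref{prop:model} it suffices to show that it is a Cartesian equivalence.

Let $\Sigma$ be the stratification pulled back from $B$, and let $h_i$ be the representable presheaves on $\Cf[\Sigma]$. Let $A_1\subset A$ be the part over $[1,m]$, and form the cofibrant presheaf
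\[
G(A)=(h_0\times A)\amalg_{h_0\times A_1}(h_1\times A_1).
\]
Define $G(A')$ likewise. The formulas $x\mapsto([0,x],x)$ and $x\mapsto([1,x],x)$ define maps $G\to\bpsi_\Sigma$ on $A$ and $A'$. They are stratified, because every atom arising from a marked simplex contains $0$ and $1$. Every chain whose maxima cover $[1,m]$ is given by these formulas. So $\bpsi_\Sigma(A)\to\bpsi_\Sigma(A')$ is a pushout of the pointwise monomorphism $G(A)\to G(A')$, and hence a homotopy pushout of it. By Proposition \ref{prop:compare}, it is enough that $\sigma_!G(A)\to\sigma_!G(A')$ be a weak equivalence.

The edge $\sigma(01)$ is thin. Filling the two outer horns of dimension $2$ gives it left and right homotopy inverses in $\Cf[B]$. So $\sigma_!h_0\to\sigma_!h_1$ is a weak equivalence. Our map is therefore weakly equivalent to the trivial cofibration $\sigma_!h_0\times(A\to A')$.
\end{proof}

\subsection{Slices and the coherent nerve}

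For a vertex $c$ of $B$, an $m$-simplex of $B_{/c}\in\Strat_{/B}$ is an $(m+1)$-simplex of $B$ ending at $c$. For $m\ge1$ it is marked if it is thin in $B$. Write $\Hom_B(b,c)$ for the fiber over $b$. The isomorphisms $W^m\cong\Cf^{m+1}(-,m+1)$ induce a map
\[
\varepsilon:\phi_B(B_{/c})\longrightarrow\Cf[B](-,c).
\]

\begin{lemma}\label{lem:slice}
Let $e$ be the degenerate edge at $c$. Then $\{e\}\to B_{/c}$ is $B$-anodyne, and $\varepsilon$ is a weak equivalence.
\end{lemma}

\begin{proof}
Put $K=B_{/c}$. In the cone $K^\triangleright$, mark the marked simplices of $K$ and all simplices of positive dimension containing the cone point. Repeating the last vertex $c$ defines a stratified retraction $K^\triangleright\to K$ sending the cone point to $e$. This places $K^\triangleright$ over $B$, and exhibits $\{e\}\to K$ as a retract of $\{e\}^\triangleright\to K^\triangleright$.

The latter map is built by attaching the cone on each nondegenerate simplex $x\ne e$ by (A2). This cone lies over $x$, viewed as a simplex of $B$. If $x$ is marked, we can therefore mark it by (A3). Finally, $\varepsilon$ is a retraction of the trivial cofibration $\Cf[B](-,c)=\phi_B(\{e\})\to\phi_B(K)$.
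\end{proof}

In the next two propositions we take $\V$ to be Verity's model structure. The resulting weak equivalences are then weak equivalences for every $\V$.

\begin{proposition}\label{prop:hom}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $B$ is a complicial set, both maps
\[
\Hom_B(b,c)\xleftarrow{\ \eta\ }Q\Hom_B(b,c)\xrightarrow{\ \varepsilon\ }\Cf[B](b,c)
\]
are weak equivalences.
\item If $\C$ is enriched in complicial sets, the counit $u:\Cf[\N(\C)]\to\C$ is a weak equivalence on mapping objects.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An $m$-dimensional extension problem at $k$ for $B_{/c}$, of type (A1)--(A3) or within a fiber, is an $(m+1)$-dimensional extension problem at $k$ for $B$. The conditions on the base simplex supply the required thinness of the faces omitting the last vertex. So $B_{/c}$ is a Cartesian fibration. Propositions \ref{prop:compare} and \ref{prop:fiber} show that $Q\Hom_B(b,c)\to\phi_B(B_{/c})(b)$ is a weak equivalence, and Lemma \ref{lem:slice} finishes the proof.

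(2) For $B=\N(\C)$ we have $B_{/c}=\chi_B(u^*\C(-,c))$. The map induced by $u$ factors as
\[
\Cf[B](-,c)=\phi_B(\{e\})\longrightarrow\phi_B\chi_B(u^*\C(-,c))\longrightarrow u^*\C(-,c).
\]
These maps are weak equivalences by Lemma \ref{lem:slice} and Theorem \ref{T2}.
\end{proof}

\subsection{Comparison for strict $\omega$-categories}

Let $\CC$ be a strict $\omega$-category. An $m$-simplex of its Street nerve $\N(\CC)$ is an $\omega$-functor from the oriental $\OO_m$ to $\CC$. It is thin if the top cell is sent to an identity. This nerve is a complicial set \cite{V1}. Applying $\N$ to the mapping $\omega$-categories gives a category $\N_*\CC$ enriched in complicial sets. A presheaf on $\CC$ means an object of $\Psh(\N_*\CC)$.

We use the following facts from \cite{St} and \cite[\S\S1--2]{OR2}. Steiner's functor $\nu$ takes augmented chain complexes with distinguished positive chains to $\omega$-categories, with composition given by addition of chains. It sends the normalized complex $O_m$ of $\Delta^m$ to $\OO_m$. Let $\Susp O_r$ be obtained by shifting $O_r$ up one degree and adding a source and a target vertex. Then $\nu(\Susp O_r)$ is the two-object $\omega$-category $\Susp\OO_r$ with mapping $\omega$-category $\OO_r$. Finally, $\Susp\OO_r$ is the quotient of $\OO_{r+1}$ that collapses the face $[0,r]$ to a point. In positive degrees, the quotient map sends $I\cup\{r+1\}$ to the shift of $I$ and sends the faces of $[0,r]$ to zero.

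\begin{proposition}\label{prop:street}
There is a natural enriched functor $u:\Cf[\N(\CC)]\to\N_*\CC$ that is the identity on objects and a weak equivalence on mapping objects.
\end{proposition}

\begin{proof}
For an $r$-simplex $S_\bullet$ of $\Cf^m(i,j)$, let $\alpha(S_\bullet)\in O_m$ be the sum of its atoms. If $r=0$, then $\partial\alpha(S_\bullet)=(j)-(i)$. For $r\ge1$ we claim that
\[
\partial\alpha(S_\bullet)=\sum_{t=0}^r(-1)^t\alpha(d_tS_\bullet).
\]
For $t<r$ we have $d_ta_c(S_\bullet)=a_c(d_tS_\bullet)$. The remaining terms on the left are $(-1)^r$ times
\[
\sum_c\bigl[(\mu_cS_0,\dots,\mu_cS_{r-1},c^+)-(\mu_cS_0,\dots,\mu_cS_{r-1},c)\bigr].
\]
This sum telescopes between consecutive elements of $S_{r-1}$ and gives $\alpha(d_rS_\bullet)$, proving the claim.

Applying $\alpha$ to all faces of $S_\bullet$ therefore gives a positive augmented chain map $\Susp O_r\to O_m$. This determines an $r$-simplex of $\N(\OO_m(i,j))$, which is thin if $S_\bullet$ has no atoms. By (R1) and (R2) we obtain enriched functors $\Cf^m\to\N_*\OO_m$, natural in $[m]$. As $\alpha(\gamma^+_m)$ is the top simplex, they induce $u$.

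Put $B=\N(\CC)$. The description of $\Susp\OO_r$ as a quotient identifies $\Hom_B(b,c)$ with $\N(\CC(b,c))$. For a chain $S_\bullet$ in $W^r(0)$, the only atom of $S_\bullet\cup\{r+1\}$ that can survive in this quotient is $(\max S_\bullet,r+1)$. Hence the composite
\[
Q\Hom_B(b,c)\xrightarrow{\ \varepsilon\ }\Cf[B](b,c)\xrightarrow{\ u\ }\N(\CC(b,c))\cong\Hom_B(b,c)
\]
is $\eta$. We conclude by Proposition \ref{prop:hom}(1) and two-out-of-three.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Theorem \ref{T3} consists of Propositions \ref{prop:hom} and \ref{prop:street}. In both cases of Theorem \ref{T1}, they show that $u^*$ is a right Quillen equivalence. By Theorem \ref{T2}, so is the relative $\omega$-nerve $\chi_u=\chi_Bu^*$.
\end{proof}

\end{document}
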